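# The exact feedback rate for full multiplexing gain in interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thukral and Bölcskei proposed $M(L-1)\log P$ feedback bits per destination to obtain multiplexing gain $M/2$ in an $M$-user interference network with static $L$-tap channels. We determine the optimal coefficient of $\log P$ for all $M\ge3$ and $L\ge1$. It is $2(L-1)$ if $M=3$ and $L\ge2$, and $(M-1)L-1$ otherwise. The converse holds for all quantizers, feedback protocols, codes and block lengths.

## 1. Model and results

### Model

Identify finite sequences with polynomials in $z$. The link from source $k$ to destination $i$ is a complex polynomial $h_{ik}$ of degree less than $L$. The channel $\mathbf h=(h_{ik})$ is drawn once from a distribution with a density and then stays fixed. Destination $i$ knows $h_{i1},\dots,h_{iM}$ and broadcasts a feedback message about them to all nodes.

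A *scheme* at power $P$ specifies the feedback maps, a block length $n$, and independent random inputs $X_k$. The inputs have degree less than $n$, satisfy $\mathbb E\|X_k\|^2\le nP/M$, and have laws that depend on the feedback. All maps are measurable. Destination $i$ observes the $n+L-1$ coefficients of
$$Y_i=\sum_k h_{ik}X_k+Z_i,$$
where the noise is i.i.d. $\mathcal{CN}(0,1)$. For fixed $\mathbf h$, put
$$R_i=\frac{I(X_i;Y_i)}{n+L-1}.$$
Random coding over blocks achieves any rates below these. By Fano's inequality, upper bounds on $R_i$ apply to all reliable codes. Logarithms are to base 2.

The cyclic $N$-tone schemes of [1] fit this model after adding a cyclic prefix. The prefix costs a factor $N/(N+2L-2)$, which is immaterial when $N\to\infty$, as it does in [1].

### Previous results

With perfect channel knowledge the optimal multiplexing gain is $M/2$ [2, 5]. The known results on limited feedback are as follows.

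* Thukral and Bölcskei [1] use $M(L-1)\log P$ bits per destination. Their proof needs $L>((t+1)^Q-1)/(3tQ)$, where $Q=(M-1)(M-2)-1$, and reaches $M/2$ only as $t\to\infty$. For $M\ge4$ it therefore requires $L\to\infty$.
* Krishnamachari and Varanasi [3] extend this to multiple antennas. They obtain the same single-antenna rate and also need $L$ to grow.
* For linear alignment on flat MIMO channels, Rezaee and Guillaud [4] study feedback of the cross links only, normalized individually, jointly, or as a subspace. Omitting the direct link in [1] likewise gives $(M-1)(L-1)\log P$ bits, under the same condition on $L$. They also note that the formula of [1] is unrealistic for $L=1$.

I know of no earlier converse for this feedback problem. Related converses concern linear schemes [8], rational gains [9], or channels whose uncertainty is renewed over time [10].

### New result

For $M\ge3$ and $L\ge1$, define
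$$f^*(M,L)=\begin{cases}2(L-1),&M=3,\ L\ge2,\\ (M-1)L-1,&\text{otherwise.}\end{cases}$$

Call a scheme *$f$-limited* if its input laws depend on $\mathbf h$ only through

* the exact values of all links other than $h_{12},\dots,h_{1M}$, and
* one arbitrary function of $\mathbf h$ with at most $P^f$ values.

This includes every protocol, even an interactive one, in which destination 1 sends $f\log P$ bits and the others send any amount.

**Theorem.**

**(a)** There are schemes in which each destination broadcasts at most $f^*\log P$ bits and, almost surely, $\liminf_{P\to\infty}R_i/\log P\ge1/2$ for every $i$.

**(b)** For each $0\le f<f^*$ there is $\varepsilon=\varepsilon(M,L,f)>0$ such that
$$\lim_{P\to\infty}\ \sup_{f\text{-limited schemes}}\ \Pr\Big[\sum_iR_i\ge\Big(\frac M2-\varepsilon\Big)\log P\Big]=0 .$$

By symmetry, the coefficient $f^*$ is necessary at every destination. Conditioning extends (b) to schemes with common randomness.

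The theorem gives the full gain $M/2$ at every fixed $L$. Its feedback rate compares with that of [1] as follows.

| Parameters | The coefficient $M(L-1)$ of [1] is |
|---|---|
| $M=3$, $L\ge2$ | too large by $L-1$ |
| $M\ge4$, $L\ge M$ | too large by $L+1-M$ |
| $M\ge4$, $L=M-1$ | optimal |
| $L\le M-2$ | insufficient for every scheme |

Moreover, for $M\ge4$ we have $(M-1)(L-1)<f^*$. So the per-link quantizer of [1] cannot give $M/2$ at any fixed $L$, whatever code is used.

The main contribution is (b). Its proof does not give an explicit $\varepsilon$.

## 2. Proof of (a)

It suffices to construct, for each $j$, schemes with $R_i\ge(1/2-1/j)\log P$ for almost every $\mathbf h$ and all large $P$. Indeed, choose $P_j\uparrow\infty$ so that, with probability at least $1-2^{-j}$, this bound holds for all $P\ge P_j$. Use the $j$-th construction on $[P_j,P_{j+1})$ and apply Borel–Cantelli.

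The space $\mathbb{CP}^d$ has a net of radius $O(P^{-1/2})$ indexed by $\lfloor d\log P\rfloor$ bits. Hence that many bits describe a vector in $\mathbb C^{d+1}$, scaled to have first coordinate 1, with error $O(P^{-1/2})$. In this section constants may depend on $\mathbf h$.

We use $N$ tones and a cyclic prefix, with $N$ large and fixed. The gains on a tone are $h_{ik}(\omega)$, where $\omega^N=1$. A source stays silent if its prescribed input is undefined or violates the power constraint. For almost every $\mathbf h$ this does not happen once $P$ is large.

### 2.1 Using $((M-1)L-1)\log P$ bits

We use real alignment [5], with sums of finite alphabets as in [6, 7]. Random weights provide the required minimum distance despite quantization.

Each destination divides its output by the first tap of its first cross link. This changes the noise variance by a constant. It then describes its normalized vector of $(M-1)L$ cross taps.

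Fix a tone and denote its normalized gains by $g_{ik}$. Let $\gamma\in\mathbb C^e$ list the cross gains that are not identically 1. All nodes know $\hat\gamma=\gamma+O(P^{-1/2})$. The vector $(\gamma,g_{11},\dots,g_{MM})$ has a density, so its entries are almost surely algebraically independent over $\mathbb Q$.

Fix positive integers $m,Q$ and $\eta\in(0,1)$. Let $\mathcal W$ be the set of polynomials in $e$ variables, of degree less than $m$ in each, with coefficients in $\{0,\dots,Q-1\}$. Define $\mathcal W'$ likewise with $m+1$ and $MQ$. Put
$$\Gamma=(2Q)^{m^e}(2MQ)^{(m+1)^e},\qquad J=\Big\lfloor\frac{(1-\eta)\log P}{\log\Gamma}\Big\rfloor,\qquad \lambda=\frac{\sqrt P}{\log P}.$$
For weights $\theta_1,\theta_2,\dots$ in the unit disc, source $k$ sends
$$\lambda\sum_{j\le J}\theta_jw_{kj}(\hat\gamma),$$
where the $w_{kj}$ are independent and uniform on $\mathcal W$. This uses power $O(P)$, with a constant that depends on $\hat\gamma$. Multiply every input by $1/\log P$, and absorb this factor into $\lambda$, so that the power is $o(P)$.

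Up to Gaussian noise and a bounded error, destination $i$ receives
$$\lambda\sum_{j\le J}\theta_j\big(g_{ii}w_{ij}(\hat\gamma)+w'_j(\hat\gamma)\big),\qquad w'_j\in\mathcal W'. \tag{1}$$

There are at most $\Gamma^J\le P^{1-\eta}$ nonzero differences between tuples $(w_{ij},w'_j)_{j\le J}$. For each, the coefficient of some $\theta_j$ in the difference of the sums (1) has modulus at least $c\lambda$, where $c=c(\mathbf h)>0$ and $P$ is large. This follows from algebraic independence, finiteness of $\mathcal W$ and $\mathcal W'$, and $\hat\gamma\to\gamma$.

Choose the $\theta_j$ independently and uniformly. The probability that two distinct tuples give points (1) within distance $P^{\eta/4}$ is at most
$$P^{1-\eta}\,\frac{P^{\eta/2}}{(c\lambda)^2}=O(P^{-\eta/2}\log^4P).$$
This is summable over powers of 2. By Borel–Cantelli and Fubini, one fixed sequence $\theta$ gives minimum distance at least $P^{\eta/4}$ on all tones and at all destinations, for almost every $\mathbf h$ and all large powers of 2. For other $P$, round down to a power of 2.

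Nearest-point decoding now recovers $(w_{ij})_j$ with error probability tending to zero. By Fano's inequality, each tone carries
$$(1-o(1))Jm^e\log Q=\Big((1-\eta)\frac{m^e\log Q}{\log\Gamma}-o(1)\Big)\log P$$
bits per user. The coefficient tends to $1/2$ as $Q,m\to\infty$ and $\eta\to0$.

### 2.2 Using $2(L-1)\log P$ bits when $M=3$ and $L\ge2$

This case is the linear scheme of [1, 2] with the direct links omitted from the feedback. We check that two taps suffice.

Each destination describes its two cross links separately, so all nodes know $\hat h_{ik}=h_{ik}/h_{ik}(0)+O(P^{-1/2})$. Take $N=2m+2$ and regard rational functions as vectors of values on the tones. Put
$$\hat T=\frac{\hat h_{12}\hat h_{23}\hat h_{31}}{\hat h_{13}\hat h_{21}\hat h_{32}},\qquad
\beta=\Big(\frac{\hat h_{32}}{\hat h_{31}},\,1,\,\frac{\hat h_{12}}{\hat h_{13}}\Big),\qquad
\alpha=(\hat h_{12},\,\hat h_{21}\beta_1,\,\hat h_{32}).$$
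Source $k$ sends independent Gaussian symbols of variance $P/\log P$ along $\beta_k\hat T^a$, $0\le a<m$. Up to a term of bounded power, the interference at destination $i$ lies in the span of $\alpha_i\hat T^a$, $0\le a\le m$.

We need these $m+1$ vectors and the $m$ vectors $h_{ii}\beta_i\hat T^a$ to be linearly independent in the limit $P\to\infty$. This condition is unchanged by rescaling links, and it is the nonvanishing of a minor that is rational in the taps. One example therefore proves it almost everywhere.

Take $h_{12}=h_{23}=h_{22}=z$ and all other links equal to 1. Then $\hat T$ becomes $z^2$, and at each destination the $2m+1$ vectors are distinct monomials of degree less than $N$. They are independent.

Zero forcing thus gives $(m-o(1))\log P$ bits per user in $N+2L-2$ channel uses. Letting $m\to\infty$ proves (a). ∎

## 3. Proof of (b)

With too little feedback, one choice of inputs must align interference for many channels. We show that the filters under which an input aligns with itself then form a field so large that it also aligns a desired signal with its interference.

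The entropy calculus is in the style of Kaimanovich–Vershik and Ruzsa; see [11, 12]. The count in Lemma 5 resembles one in [15]. Lemma 7 adapts the minimal-relation and additivity argument of Edgar and Miller [13]; see also [14]. We prove all the versions needed here.

### 3.1 Reduction to a sequence

Put
$$T=\frac{T_1}{T_0}=\frac{h_{12}h_{23}h_{31}}{h_{13}h_{21}h_{32}},\qquad g=\frac{h_{11}h_{32}}{h_{12}h_{31}},\qquad D=3(L-1).$$
Call $\mathbf h$ *generic* if the following hold.

* All taps are nonzero and the $h_{ik}$ are pairwise coprime.
* If $L=1$, then $T$ is not real.
* If $L\ge2$, then $T$ has $2D-2$ distinct finite critical values, and their product is not real.

The finite critical values are the roots in $t$ of the discriminant of the degree-$D$ binary form $T_1-tT_0$. So genericity is the nonvanishing of finitely many integer polynomials in the real and imaginary parts of the taps.

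None of these polynomials vanishes identically. For the last condition, recall that a general rational map of degree $D$ has $2D-2$ distinct critical values. Möbius changes make these finite with nonreal product, and make the numerator and denominator both of degree $D$. Each then splits into three factors of degree $L-1$. Thus generic channels form an open set of full measure.

Suppose (b) fails for some $f<f^*$. Then for each integer $\nu$ there are arbitrarily large $P$ and $f$-limited schemes for which
$$\sum_iR_i\ge(M/2-1/\nu)\log P \tag{2}$$
has probability bounded below independently of $P$. By absolute continuity, there is a compact set $\Omega_\nu$ of generic channels in which (2) holds on a set of volume bounded below independently of $P$.

Choose $P=P_\nu$ so large that the following positive constants, which do not depend on $P$, are all $P_\nu^{\pm o(1)}$:

* the volume bound;
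* upper and lower bounds on $\Omega_\nu$ for the moduli of the taps and of the genericity polynomials;
* bounds on $\Omega_\nu$ for the linear map $\Lambda$ in Lemma 6 and its inverse.

Put $\delta=P^{-1/2}$. By Fubini, fix the links other than $h_{12},\dots,h_{1M}$. By pigeonholing, fix the message. We obtain a set
$$S_\nu\subset\mathbb C^{(M-1)L},\qquad \operatorname{vol}S_\nu\ge\delta^{2f+o(1)}, \tag{3}$$
of values of $(h_{12},\dots,h_{1M})$ on which **the same inputs** satisfy (2).

Concatenating independent copies of the inputs, separated by $L-1$ zeros, leaves every $R_i$ unchanged. So we may assume $n_\nu\to\infty$.

Fix a nonprincipal ultrafilter on the indices $\nu$. All limits are taken along it, and statements need only hold for a set of indices in it. We identify sequences that agree on such a set and usually omit $\nu$. An *element* of a sequence of sets means a sequence of elements. Exponents such as $s,t,w$ are fixed real numbers.

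### 3.2 Sizes and entropies

For a rational function $x$, let $\langle x\rangle$ be its Mahler measure, the geometric mean of $|x|$ on the unit circle. It is multiplicative. On polynomials of bounded degree it is within constant factors of the Euclidean coefficient norm. Consequently
$$\langle x+y\rangle\le C(\langle x\rangle+\langle y\rangle), \tag{4}$$
where $C$ depends only on a bound for the degrees.

For a sequence $x$ of rational functions of bounded degree, define
$$v(x)=\lim\frac{\log\langle x\rangle}{\log\delta}.$$
The sequences with $v\ge0$ form a ring $\mathcal O$, on which $v(xy)=v(x)+v(y)$ and $v(x+y)\ge\min(v(x),v(y))$. Its *units* are those with $v=0$. A *filter* is a polynomial element of $\mathcal O$. Every element of $\mathcal O$ is $p/q$ for filters $p,q$ with $q$ a unit.

A *signal* is a sequence of random polynomials $U$ of degree at most $n+O(1)$ with $\mathbb E\|U\|^2\le nP^{O(1)}$. Let $[U]$ denote coefficientwise rounding to Gaussian integers, and put
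$$\mathcal H(U_1,\dots,U_k)=\lim\frac{H([U_1],\dots,[U_k])}{n\log P}.$$
Define conditional entropy and mutual information $\mathcal I$ from $\mathcal H$ as usual. Shannon's inequalities pass to the limit. We say that $U$ *determines* $V$ if $\mathcal H(V\mid U)=0$.

**Lemma 1.**

1. If $w\ge0$ and $\mathbb E\|U\|^2\le nP^{w+o(1)}$, then $\mathcal H(U)\le w$. For any signal $U$ and $s\ge0$, we have $\mathcal H(U\mid\delta^sU)\le s$.
2. $(U,V)$ determines $pU+qV$ for all filters $p,q$.
3. If $p$ is a unit filter, then $pU$ determines $U$.
4. $\lim I(U;U+Z)/(n\log P)=\mathcal H(U)$.

*Proof.* Suppose $U\in\mathbb C^m$ can be estimated from $W$ with mean squared error at most $mK$, where $K\ge1$. The Gaussian maximum-entropy bound gives $H([U]\mid W)\le m\log(CK)$. This proves 1 and 2. It also proves 4, since $H([U]\mid U+Z)$ and $I(U;U+Z\mid[U])$ are both $O(m)$.

For 3, let $G$ be the matrix of multiplication by $p$ on $\mathbb C^m$, and put $K=1+\|G\|=P^{o(1)}$. The matrix $G^*G$ depends only on $|p|$ on the unit circle. Reflecting the zeros of $p$ out of the open disc preserves this modulus and makes $|p(0)|=\langle p\rangle$. The first $m$ rows of the multiplication matrix are triangular, so
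$$\det G^*G\ge\langle p\rangle^{2m}.$$

Given $[pU]=y$, the unit cubes centred at the possible values of $[U]$ lie in $\{x:\|Gx-y\|\le CK\sqrt m\}$. This set has volume at most $(C'K^2)^m/\det G^*G=P^{o(n)}$. ∎

Write $V\preceq U$ if $\mathcal H(U+V)=\mathcal H(U)$ for independent copies of $U$ and $V$. This depends only on their separate laws. For independent $U,V$ we have
$$\mathcal H(U+V)-\mathcal H(U)=\mathcal I(V;U+V)\ge0.$$
Primes on signals denote independent copies.

**Lemma 2.**

1. If $V\preceq U$ and $U,V,W$ are independent, then $\mathcal H(V+W)\le\mathcal H(U+V+W)=\mathcal H(U+W)$.
2. The relation $\preceq$ is transitive. If $V\preceq U$ and $\mathcal H(V)=\mathcal H(U)$, then $U\preceq V$.
3. If $V\preceq U$, then $pV\preceq pU$ for every filter $p$. The converse holds if $p$ is a unit.
4. Suppose $U\preceq U$. Then $-U\preceq U$. Also, $V\preceq U$ and $W\preceq U$ imply $V+W\preceq U$, whatever the joint law of $(V,W)$.

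*Proof.* Part 1 follows from $\mathcal I(V;U+V+W)\le\mathcal I(V;U+V)=0$. If $W\preceq V\preceq U$, then part 1 gives $\mathcal H(W+U)\le\mathcal H(V+U)=\mathcal H(U)$. The rest of part 2 is immediate. Part 3 follows from data processing and Lemma 1.

For part 4, the pair $(U+U'',U'+U'')$ has entropy at most $2\mathcal H(U)$. It determines $U-U'$, and its conditional entropy given $(U,U')$ is $\mathcal H(U)$. Hence $\mathcal H(U-U')\le\mathcal H(U)$.

Next take $U,U'$ independent of $(V,W)$. Then
$$\mathcal I(V,W;\,U+V,\,U'+W)\le\mathcal H(U+V)+\mathcal H(U'+W)-2\mathcal H(U)=0.$$
By data processing, $\mathcal H(U+U'+V+W)=\mathcal H(U+U')=\mathcal H(U)$. Removing $U'$ cannot increase the left side. ∎

Write $U\sim V$ if $U\preceq V$ and $V\preceq U$. Put $X=X_2$ and, for $0\le w\le1$,
$$X_{(w)}=\delta^{1-w}X,\qquad \phi(w)=\mathcal H(X_{(w)}).$$
The function $\phi$ is nondecreasing. Call $w\in(0,1]$ *balanced* if $\phi(w)=w/2$.

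**Lemma 3.** The number 1 is balanced and $X\preceq X$. For every element of $S$,
$$h_{ij}X_j\sim h_{ik}X_k\qquad(i,j,k\text{ distinct}), \tag{5}$$
$$\mathcal H\big(h_{12}h_{31}X_{(w)}+h_{11}h_{32}X'_{(w)}\big)\ge w\qquad(0\le w\le1). \tag{6}$$
In particular, $\phi(w)\ge w/2$.

*Proof.* All $h_{ik}$ are units. Let $V_i=\sum_{k\ne i}h_{ik}X_k$. By Lemma 1,
$$d_i:=\lim \frac{R_i}{\log P}=\mathcal H(h_{ii}X_i+V_i)-\mathcal H(V_i)\le\mathcal H(X_i).$$
For $k\ne i$ it follows that
$$d_i+d_k\le d_i+\mathcal H(X_k)\le d_i+\mathcal H(V_i)=\mathcal H(h_{ii}X_i+V_i)\le1.$$
By (2), $\sum d_i\ge M/2$, so equality holds throughout for every pair. Since $M\ge3$, all $d_i$, $\mathcal H(X_i)$ and $\mathcal H(V_i)$ equal $1/2$. Any two terms of $V_i$ therefore have a sum of entropy $1/2$. This gives (5), and transitivity gives $X\preceq X$.

By Lemma 2(1), we can remove the interferers $k\ge3$ at destination 1 without changing the entropy. So $\mathcal H(h_{11}X_1+h_{12}X_2)=1$. Multiply by $h_{31}$ and use $h_{11}h_{31}X_1\preceq h_{11}h_{32}X_2$. Lemma 2(1) gives (6) for $w=1$. Multiplication by $\delta^{1-w}$ loses entropy at most $1-w$, which gives the general case. ∎

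### 3.3 Rings of aligning filters

For $0<w\le1$, define
$$\mathcal R_w=\{p/q:\ p,q\text{ filters},\ q\text{ a unit},\ pX_{(w)}\preceq qX_{(w)}\}.$$
By Lemma 2(3), membership does not depend on the chosen fraction.

**Lemma 4.** The set $\mathcal R_w$ is a subring of $\mathcal O$. It contains every $x$ with $v(x)\ge w$, and the inverse of each of its members with $v=0$. If $w'\le w$, then $\mathcal R_w\subseteq\mathcal R_{w'}$. For every element of $S$,
$$T\in\mathcal R_1,\qquad g\notin\mathcal R_w\ \text{ for all balanced }w. \tag{7}$$

*Proof.* Lemma 2(3) gives the inclusion and shows $qX_{(w)}\preceq qX_{(w)}$. Lemma 2(4) then gives $-1\in\mathcal R_w$ and, using a common denominator, closure under sums. Products follow from
$$pp'X_{(w)}\preceq qp'X_{(w)}\preceq qq'X_{(w)}.$$
Inverses follow from Lemma 2(2). If $v(p)\ge w$, then $\mathcal H(pX_{(w)})=0$, so $p/q\in\mathcal R_w$.

By (5),
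$$T_1X_2\sim h_{13}h_{23}h_{31}X_3\sim h_{13}h_{21}h_{31}X_1\sim T_0X_2,$$
so $T\in\mathcal R_1$. If $g\in\mathcal R_w$, then (6) gives $\phi(w)\ge w$, so $w$ is not balanced. ∎

The next lemma permits division by small elements.

**Lemma 5.** Let $w$ be balanced and $x,y\in\mathcal R_w$. Suppose $s=v(y)\le v(x)$ and $s<w$. Then $w-s$ is balanced and $x/y\in\mathcal R_{w-s}$.

*Proof.* Write $x=p/q$ and $y=r/q$. Take the independent signals
$$U=qX_{(w)},\qquad V=rX'_{(w)},\qquad W=pX''_{(w)}.$$
Then $\mathcal H(U+V+W)=\mathcal H(U)=w/2$.

The signal $\delta^{w-s}(V+W)$ has entropy zero. Hence $U+V+W$ determines $U^\circ=\delta^{w-s}U=qX_{(s)}$. Since $U$ also determines $U^\circ$,
$$\frac w2=\mathcal H(U^\circ)+\mathcal H(U+V+W\mid U^\circ)\ge\frac s2+\mathcal H(V+W).$$
On the other hand, $\delta^{-s}r$ is a unit, so
$$\mathcal H(V+W)\ge\mathcal H(V)=\phi(w-s)\ge\frac{w-s}2.$$
Equality must hold throughout. Thus $w-s$ is balanced and $W\preceq V$. The latter says that $(\delta^{-s}p)/(\delta^{-s}r)\in\mathcal R_{w-s}$. ∎

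### 3.4 Too little feedback gives many aligning filters

Let $\mathcal N(A,\rho)$ be the least number of balls of radius $\rho$ that cover $A$.

**Lemma 6.** There are $w_0,\kappa>0$, a sequence $A$ of finite sets of polynomials of degree at most $2L-2$, and a unit element $b$ of $A$, such that:

1. $A$ lies in a ball of radius $\delta^{-o(1)}$ about 0, and $\mathcal N(A,\delta^t)\ge\delta^{-\kappa t+o(1)}$ for $0<t<w_0$;
2. $a/b\in\mathcal R_{w_0}$ for every element $a$ of $A$;
3. every $w\in(0,w_0]$ is balanced.

If $M=3$ and $L\ge2$, one can take $\kappa>2$.

*Proof.* **Counting.** For $3\le k\le M$, let $\pi_k=(h_{12},h_{1k})/h_{12}(0)$. A point of $S$ is recovered from $h_{12}(0)$ and these pairs by a map with Lipschitz constant $\delta^{-o(1)}$. So (3) gives
$$\delta^{-2((M-1)L-f)+o(1)}\le\mathcal N(S,\delta)\le\delta^{-2-o(1)}\prod_{k=3}^M\mathcal N(\pi_kS,\delta).$$
For some $k$, the set $\pi_kS$ therefore contains a $\delta$-separated set $\Pi$ of size at least $\delta^{-\kappa_0+o(1)}$, where
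$$\kappa_0=\frac{2((M-1)L-1-f)}{M-2}.$$
Since $f<f^*$, we have $\kappa_0>0$. If $M=3$ and $L\ge2$, we have $\kappa_0>2$. Choose $\kappa\in(0,\kappa_0)$, with $\kappa>2$ in the latter case. Choose $\tau\in(0,1)$ with $4L\tau<\kappa_0-\kappa$.

**Choosing a scale.** Among closed balls $B$ with radius $r\in[\delta,\delta^\tau]$, choose one maximizing $|\Pi\cap B|r^{-\kappa}$. The ambient real dimension is at most $4L$. Pigeonholing at radius $\delta^\tau$ shows that the maximum is at least $\delta^{-\kappa_0+4L\tau+o(1)}$.

Put $s=v(r)\in[\tau,1]$. If $s=1$, separation would bound the maximum by $\delta^{-\kappa-o(1)}$. Hence $0<s<1$. Set $w_0=\min(s,1-s)$.

By maximality, for $\delta/r\le\rho\le1$,
$$\text{each ball of radius }\rho r\text{ contains at most }\rho^\kappa|\Pi\cap B|\text{ points of }\Pi. \tag{8}$$
In particular, $\Pi\cap B$ contains points $(q_0,p_0)$ and $(q_1,p_1)$ at distance greater than $r/2$.

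**Linearizing.** Define
$$\Lambda(q,p)=pq_0-qp_0,\qquad A=r^{-1}\Lambda(\Pi\cap B),\qquad b=r^{-1}\Lambda(q_1,p_1).$$
The polynomials $q_0,p_0$ are coprime of degree $L-1$. So on pairs of degree less than $L$, the kernel of $\Lambda$ is spanned by $(q_0,p_0)$. As $q_0(0)=1$, the map is injective on the subspace $q(0)=0$, which contains all differences of points of $\Pi$.

By compactness of $\Omega_\nu$ and the choice of $P_\nu$, the map $\Lambda$ distorts distances in $\Pi$ by factors $\delta^{\pm o(1)}$. Thus $b$ is a unit, and (8) gives part 1.

For an element $(q,p)$ of $\Pi\cap B$, relation (5) gives $pq_0X_2\sim pp_0X_k\sim qp_0X_2$. Hence
$$\frac{\Lambda(q,p)}{qp_0}=\frac{pq_0}{qp_0}-1\in\mathcal R_1.$$
This has $v\ge s$, with equality at $(q_1,p_1)$. By Lemma 5, $1-s$ is balanced and, with $a=\Lambda(q,p)/r$,
$$\frac ab\cdot\frac{q_1}q\in\mathcal R_{1-s}. \tag{9}$$
Since $v(q_1/q-1)\ge s$, the element (9) differs from $a/b$ by a term with $v\ge s$. Lemma 4 gives part 2.

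**Balanced values.** Fix $0<t<w_0$. By part 1, $A$ has a $\delta^t$-separated subset of size at least $\delta^{-\kappa t+o(1)}$. By pigeonholing, two of its points satisfy
$$\kappa t/(4L)\le v(a-a')\le t.$$
Subtracting the corresponding elements (9) gives $y\in\mathcal R_{1-s}$ with $0<v(y)\le t$.

Lemma 5, applied to the powers $y^j$, shows that every positive number $1-s-jv(y)$ is balanced. Since $t$ can be arbitrarily small, balanced values are dense in $(0,1-s]$. Monotonicity of $\phi$ gives part 3. ∎

### 3.5 The residue field contains the real constants

Let $\mathbf C$ be the field of scalar sequences with $v\ge0$, modulo those with $v>0$. Let $\mathbf R$ be the subfield represented by real sequences, so that $\mathbf C=\mathbf R(\mathrm i)$. The field $\mathbf C$ has characteristic zero. It is algebraically closed, since the roots of a monic polynomial have modulus at most one plus the largest modulus of a coefficient.

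Reducing coefficients gives a ring homomorphism
$$\operatorname{res}:\mathcal O\to\mathbf C(z)$$
with kernel $\{v>0\}$. Write $x\equiv y$ if $v(x-y)>0$. By Lemma 4,
$$F=\operatorname{res}\Big(\bigcup_{w>0}\mathcal R_w\Big)$$
is a field, and $\operatorname{res}x\in F$ implies $x\in\mathcal R_w$ for all small $w$.

Fix an element of $S$. By (7) and Lemma 6(3),
$$\operatorname{res}T\in F,\qquad \operatorname{res}g\notin F. \tag{10}$$
We will contradict this by proving $F=\mathbf C(z)$.

**Lemma 7.** $\mathbf R\subseteq F$.

*Proof.* A *family* is a sequence $\mathcal A$ of nonempty sets of rational functions of uniformly bounded degree, all of whose elements lie in one ring $\mathcal R_w$ with $w\le w_0$. Finite unions, sums, differences and products of families are families. By Lemma 5, so is
$$\operatorname{Quo}(\mathcal A)=\{1\}\cup\{x/y:\ x,y\in\mathcal A,\ \langle x\rangle\le\langle y\rangle,\ \langle y\rangle\ge\delta^{w/2}\}.$$

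For a vector $c$, put $\langle c\rangle=\max_l\langle c_l\rangle$. Call an integer $k\ge1$ *dependent* if there are a family $\mathcal A$ and $t>0$ with the following property: for each $\theta\in[0,1]^k$ there is $c\in\mathcal A^k$ with
$$\langle c\rangle=1,\qquad \langle c\cdot\theta\rangle\le\delta^t.$$

**Step 1: large $k$ are dependent.** Put $t=w_0/3$. Take a $\delta^t$-separated subset of $A$ of size at least $\delta^{-\kappa t+o(1)}$. Uniformly in $\theta$, the sums $\sum_{l\le k}\theta_la_l$ with $a_l$ in this subset are covered by $\delta^{-8Lt-o(1)}$ balls of radius $\delta^{2t}$.

If $k\kappa>8L$, two distinct tuples give sums in the same ball. Divide their difference by its entry of largest Mahler measure. The resulting vector $c$ has entries in $\operatorname{Quo}((A-A)/b)$ and satisfies $\langle c\rangle=1$ and $\langle c\cdot\theta\rangle=O(\delta^t)\le\delta^{t/2}$.

**Step 2: coordinates.** The integer 1 is not dependent, as $\theta=1$ shows. Choose $k\ge1$ such that $k$ is not dependent but $k+1$ is, with witnessing family $\mathcal A$.

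Let $K$ be a large integer, to be fixed in terms of the degree bound of $\mathcal A$ alone. Let $\mathcal B$ be the family of sums $j_1b_1+j_2b_2+j_3b_3$, where the $j_l$ are integers with $|j_l|\le K$ and each $b_l$ is a product of three members of $\mathcal A$. Put $\mathcal A^+=\mathcal A\cup\operatorname{Quo}(\mathcal B)$.

Since $k$ is not dependent,
$$\sup_{\theta\in[0,1]^k}\ \inf\{\langle c\cdot\theta\rangle:\ c\in(\mathcal A^+)^k,\ \langle c\rangle=1\}\ge\delta^{o(1)}.$$
For each $\nu$, choose $\theta$ attaining at least half this supremum. Then
$$c\cdot\theta\not\equiv0\quad\text{for every element }c\text{ of }(\mathcal A^+)^k\text{ with }\langle c\rangle=1. \tag{11}$$

For each $\nu$ and each $x\in[0,1]$, choose a relation $(c_0(x),c(x))\in\mathcal A^{k+1}$ for the tuple $(x,\theta)$. For every sequence $x$, the coefficient $c_0(x)$ is a unit, since otherwise $c(x)$ would violate (11). Taking near-minimizers shows that $\inf_x\langle c_0(x)\rangle\ge\delta^{o(1)}$.

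Define $a(x)=-c(x)/c_0(x)$. For every sequence $x$, its entries have residues in $F$, and
$$a(x)\cdot\theta\equiv x. \tag{12}$$

**Step 3: additivity.** Given a sequence $x$ in $[0,1]$, put
$$j=\lfloor Kx\rfloor,\qquad y=Kx-j,\qquad d=a(y)-Ka(x)+ja(1).$$
By (12), $d\cdot\theta\equiv0$. The entries of $c_0(x)c_0(y)c_0(1)\,d$ lie in $\mathcal B$.

If some entry of $d$ were a unit, dividing $d$ by its largest entry would give a vector in $\operatorname{Quo}(\mathcal B)^k$ violating (11). Hence $d\equiv0$.

**Step 4: linearity.** Put $e(x)=a(x)-xa(1)$. Then
$$Ke(x)=e(y)-d.$$
The degrees of the entries of $e(y)$ and $d$ are bounded independently of $K$. Let $C$ be the corresponding constant in (4), and take $K\ge3C$.

For each $\nu$, choose $x$ so that $\langle e(x)\rangle$ is at least half its supremum, which is finite. Then
$$K\langle e(x)\rangle\le2C\langle e(x)\rangle+C\langle d\rangle,$$
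so $\langle e(x)\rangle\le\langle d\rangle$. Step 3 gives $e(x)\equiv0$ for this nearly maximizing sequence, and therefore for every sequence $x$.

Thus $a(x)\equiv xa(1)$. By (12), some entry $a_l(1)$ is a unit. It follows that
$$\operatorname{res}x=\operatorname{res}a_l(x)/\operatorname{res}a_l(1)\in F$$
for every sequence $x$ in $[0,1]$. Taking negatives and inverses gives all of $\mathbf R$. ∎

### 3.6 Completing the proof

The genericity polynomials take unit values at our fixed element of $S$. Its residue is therefore a generic channel over $\mathbf C$, with "real" meaning "in $\mathbf R$". From now on $T$ denotes $\operatorname{res}T$.

If $L=1$, then $F\supseteq\mathbf R(T)=\mathbf C$. Since $\operatorname{res}g$ is a scalar, this already contradicts (10). Assume $L\ge2$.

**Lemma 8.** $F$ contains a nonconstant rational function $u$ of degree at most $2L-2$.

*Proof.* If $M\ge4$, relation (5) gives
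$$h_{12}h_{43}X_2\sim h_{13}h_{43}X_3\sim h_{13}h_{42}X_2.$$
Take $u=\operatorname{res}\big(h_{12}h_{43}/(h_{13}h_{42})\big)$. It is nonconstant by coprimality.

If $M=3$, let $a$ be a point of $A$ farthest from the complex line $\mathbb Cb$, and take $u=\operatorname{res}(a/b)\in F$. If $u$ were constant, all of $A$ would lie within $\delta^t$ of this line for some $t\in(0,w_0)$. Then $\mathcal N(A,\delta^t)\le\delta^{-2t-o(1)}$, contradicting Lemma 6 with $\kappa>2$. ∎

By Lüroth's theorem, $\mathbf C(T,u)=\mathbf C(y)$ for a rational function $y$. Write $T=G\circ y$. Since $\deg y\le\deg u<D$, we have $\deg G\ge2$. If also $\deg y\ge2$, the number of critical values of $T$ would be at most
$$(2\deg G-2)+(2\deg y-2)<2\deg G\deg y-2=2D-2.$$
This contradicts genericity. Hence $\deg y=1$. With Lemma 7, this gives $F(\mathrm i)=\mathbf C(z)$.

Suppose $\mathrm i\notin F$. The nontrivial automorphism of the quadratic extension $\mathbf C(z)/F$ fixes $\mathbf R$, so it acts on $\mathbf C$ by conjugation. It sends $z$ to a generator of $\mathbf C(z)$ over $\mathbf C$, that is, to a Möbius function $\mu$. Since it fixes $T$,
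$$T=\overline T\circ\mu,$$
where $\overline T$ has conjugated coefficients. The set of critical values of $T$ is then invariant under conjugation, so their product is real. This again contradicts genericity.

Therefore $F=\mathbf C(z)$, contradicting (10). This proves (b) and the theorem. ∎
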